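# Splitting in Jackson networks: a short proof, and a correction, of the Blanchet–Leder–Shi bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet, Leder and Shi state that their splitting estimator for overflow at level $n$ in a $d$-station Jackson network needs $O(n^{\beta+\beta_V+1})$ function evaluations. Here $\beta$ and $\beta_V$ count the bottlenecks of the network and of the target set. We show that this holds if and only if $\beta+\beta_V>d$, so the theorem is false in the generality stated. We give a short, self-contained proof of the bound $O(n^{d+2})$, which contains every true case of the theorem and is sharp in general. We also show that a small change of levels gives $O(n^{\beta+2})$, and hence the stated bound, whenever the target contains a bottleneck of the network. This includes total-population overflow in every network.

## 1. Setting and results

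### The network

Consider an open Jackson network with arrival rates $\lambda_i$, service rates $\mu_i$, routing probabilities $P_{ij}$ and exit probabilities $P_{i0}$. Normalize so that $\sum_i(\lambda_i+\mu_i)=1$. "Open" means that every station can be reached from outside and has a route to the outside.

The queue-length chain $(Q_k)$ on $\mathbb Z_+^d$, with transition matrix $K$, is driven by i.i.d. instructions:

- with probability $\lambda_i$, add a customer at $i$;
- with probability $\mu_iP_{ij}$, move a customer from $i$ to $j$, where $j=0$ means departure. If station $i$ is empty, nothing happens.

Let $\phi$ solve $\phi_i=\lambda_i+\sum_j\phi_jP_{ji}$, and assume $\rho_i=\phi_i/\mu_i<1$ for all $i$. Put
$$\gamma_i=-\log\rho_i,\qquad H(y)=\sum_i\gamma_iy_i .$$
By Jackson's theorem [5], the chain is irreducible and positive recurrent, with stationary law $\pi(y)=\pi(0)e^{-H(y)}$. This is the only result about networks that we quote.

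Fix a nonempty target set $I$ of stations and an initial state $x$. Let $V(y)=\sum_{i\in I}y_i$ and $T=\min\{k\ge1:Q_k=0\}$. For a set $S$ of nonzero states, define
$$u_S(y)=\mathbb P_y(Q_k\in S\text{ for some }0\le k<T),\qquad p_n=u_{\{V\ge n\}} .$$
The quantity to be estimated is $p=p_n(x)$.

Let $\gamma=\min_{i\in I}\gamma_i$, attained at $i_*\in I$, and put
$$\beta=\#\{i:\gamma_i=\min_j\gamma_j\},\qquad \beta_V=\#\{i\in I:\gamma_i=\gamma\},\qquad \kappa=\#\{i:\gamma_i\le\gamma\}.$$

Throughout, $|\cdot|$ is the $\ell^1$ norm and $n$ is large. The positive constants $c,C$, and those implicit in $\asymp$, depend only on the network, $I$, $x$ and the splitting factor $r$ below.

### The estimator

Fix an integer $r\ge2$. Let the level function $G$ be either $H$ or
$$\widehat H(y)=\sum_i\min(\gamma_i,\gamma)\,y_i .$$
Define
$$L=\Big\lceil\frac{\gamma n-G(x)}{\log r}\Big\rceil,\qquad t_m=\gamma n-(L-m)\log r,$$
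$$B_m=\{G\ge t_m\}\quad(1\le m<L),\qquad B_L=\{V\ge n\}.$$
These sets decrease because $G\ge\gamma V$. They contain neither $0$ nor $x$, because $t_1>G(x)$.

One particle of generation $0$ starts at $x$. A particle of generation $m<L$ follows the chain, independently of the others, and dies if a step ends at $0$. As soon as it is in $B_{m+1}$, it is replaced by $r$ particles of generation $m+1$ at the same state. The estimator $R_n$ is $r^{-L}$ times the number of particles of generation $L$.

**For $G=H$ this is the estimator $R_n(x)$ of [2].** The level-size parameter used there cancels. Section 4 of [2] misprints the sign of the vector $\varrho$: with the printed sign, the level sets would be nested around the origin instead of the target. We use $\varrho_i=\log\rho_i$, as Section 5 of [2] does.

Let $W_n$ be the expected number of steps and births in one run. Each takes $\Theta(1)$ function evaluations. Put $\mathrm{cv}_n^2=\operatorname{Var}(R_n)/p^2$. By Chebyshev's inequality, $O(1+\mathrm{cv}_n^2)$ runs give a fixed relative error with fixed confidence, so we set
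$$\mathrm{Cost}_n=W_n(1+\mathrm{cv}_n^2).$$
The measure used in [2] is $W_n\,\mathrm{cv}_n^2$. For their estimator the two are asymptotically equal, by Theorem 1(c) below.

### Previous results

Dean and Dupuis [3] showed that levels built from a suitable subsolution of the large-deviations equation give subexponential cost. Theorem 1 of Blanchet, Leder and Shi [2] asserts, for $G=H$, that
$$\mathrm{Cost}_n=O(n^{\beta+\beta_V+1}).\tag{1}$$
Their argument combines the claims $W_n=O(n^{\beta_V+1})$ and $\mathrm{cv}_n^2=O(n^\beta)$. It relies on time-reversal estimates of Blanchet [1], who also gave an $O(n)$ algorithm that is not a splitting method. I know of no other proof of (1), and of no earlier correction.

### New results

**Theorem 1 (the estimator of [2]).** Let $G=H$. For every network, target and initial state:

- **(a)** $W_n\asymp n^{d+1}$ and $\mathrm{cv}_n^2=O(n)$. Hence $\mathrm{Cost}_n=O(n^{d+2})$.
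- **(b)** If $\kappa=1$, then $\mathrm{Cost}_n\asymp n^{d+2}$.
- **(c)** $\mathrm{cv}_n^2\to\infty$.

Consequently, (1) holds if and only if $\beta+\beta_V>d$.

**Theorem 2 (repaired levels).** Let $G=\widehat H$. Then $W_n\asymp n^{\kappa+1}$ and $\mathrm{cv}_n^2=O(n)$, so $\mathrm{Cost}_n=O(n^{\kappa+2})$. If $I$ contains a bottleneck of the network, then $\widehat H(y)=\gamma|y|$ and $\kappa=\beta$, so (1) holds for these levels.

Part (a) proves (1) in every case where it is true. Its proof is Sections 2 and 3. One Poincaré inequality replaces the time reversal and all the estimates imported from [1]. The variance bound reduces to $\mathbb EX^2\le(\sup X)\,\mathbb EX$.

Part (a) also disproves (1) when $\beta+\beta_V<d$. Part (c) is needed only to rule out the borderline case $\beta+\beta_V=d$, and is proved in the appendix. When $I$ contains no bottleneck of the network, (1) fails for the original estimator, and I do not obtain that exponent with other levels either.

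**A counterexample.** Take three queues in tandem with $(\lambda_1,\mu_1,\mu_2,\mu_3)=(1,4,3,2)/10$, and let $V$ be the total population. Then (1) asserts a cost of $O(n^3)$. By Theorem 1, a single run already costs $\asymp n^4$, and $\mathrm{Cost}_n\asymp n^5$.

**The error in [2].** The proof of Proposition 5 there bounds the mean size of generation $m$ by $O(m^{\beta_V-1})$. That exponent belongs to the level sets of $V$. The algorithm uses the level sets of $H$, for which the mean size is $\asymp m^{d-1}$; see (5) below. Similarly, Lemma 1 there uses $\log\rho_i/\log\max_j\rho_j\le1$, whereas this ratio is at least $1$.

All references to [2] are to the arXiv text. The abstract of the journal version announces $O(n^{2\beta_V+1})$; I have not checked that version's full text. For the estimator above, Theorem 1 shows that this bound holds exactly when $2\beta_V>d$.

## 2. Two lemmas

Since the network is open, one customer can be walked into or out of any station in at most $d$ steps, each of probability at least $c$. By first adding customers and then removing them, the chain can pass between nonzero states $y,z$ in at most $d|y-z|$ such steps without visiting $0$.

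**Lemma 3.** Uniformly over all sets $S\not\ni0$ and all states $y$,
$$u_S(x)\asymp u_S(0)\asymp\pi(S),\qquad u_S(y)\le C\pi(S)e^{H(y)}.$$

For $S=\{V\ge n\}$, estimates of this kind are due to Blanchet [1]. Our proof combines a standard capacity identity with a Poincaré inequality. The latter is a form of the spectral gap of Iscoe and McDonald [4], and we prove it directly.

*Proof.* Use the norm and inner product of $L^2(\pi)$. For bounded $f$, stationarity gives
$$\mathcal E(f):=\tfrac12\mathbb E_\pi\big(f(Q_1)-f(Q_0)\big)^2=\langle f,f-Kf\rangle .$$
We claim that
$$\|f\|^2\le C\,\mathcal E(f)\qquad\text{whenever }f(0)=0.\tag{2}$$

Choose $\ell$ with $\sum_{w\ge0,\,|w|=\ell}e^{-H(w)}\le\frac14$. Let $\Phi(y)$ be obtained from $y$ by deleting $\min(\ell,|y|)$ customers, by any fixed rule. If $\Phi(y)=z\ne0$, then $y=z+w$ with $|w|=\ell$, and $\pi(y)=\pi(z)e^{-H(w)}$. Hence $\|f\circ\Phi\|\le\frac12\|f\|$.

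For each $y$, walking the deleted customers out shows that $K^j(y,\Phi(y))\ge c$ for some $j\le d\ell$. Therefore
$$\tfrac14\|f\|^2\le\|f-f\circ\Phi\|^2\le C\sum_{j\le d\ell}\mathbb E_\pi\big(f(Q_j)-f(Q_0)\big)^2\le C\sum_{j\le d\ell}2j^2\,\mathcal E(f).$$
The last step uses the triangle inequality and stationarity. This proves (2).

Now take $f=u_S$ off $0$, and $f(0)=0$. Then $f=1$ on $S$, $Kf=f$ off $S\cup\{0\}$, and $Kf(0)=u_S(0)$. So
$$c\,\pi(S)\le\mathcal E(f)=\sum_{y\in S}\pi(y)\big(1-Kf(y)\big)\le\pi(S).$$
Since $\langle1,f-Kf\rangle=0$, we also have
$$\mathcal E(f)=\langle f-1,f-Kf\rangle=\pi(0)u_S(0).$$
Thus $u_S(0)\asymp\pi(S)$.

For $y\ne0$, the strong Markov property gives $u_S(0)\ge u_{\{y\}}(0)\,u_S(y)\ge c\,\pi(y)u_S(y)$. This is the upper bound on $u_S(y)$. Finally, from $x\neq0$ the chain can reach each unit vector $e_i$ before $0$, so $u_S(x)\ge c\max_iu_S(e_i)\ge c\,u_S(0)$. ∎

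The second lemma is the standard monotone coupling.

**Lemma 4.** Drive two chains, started at $y$ and $y+z$ with $z\ge0$, by the same instructions. The upper chain always equals the lower chain plus at most $|z|$ extra customers. Consequently $\mathbb E_yT\le C(1+|y|)$.

*Proof.* An instruction acts differently on the two chains only if it serves a station that is empty in the lower chain alone. In that case one extra customer moves or leaves.

For $y\ne0$ and $z=e_i$, at most one customer remains when the lower chain empties. So $\mathbb E_{y+e_i}T\le\mathbb E_yT+\max_j\mathbb E_{e_j}T$. The maximum and $\mathbb E_0T$ are finite by positive recurrence. Induct on $|y|$. ∎

## 3. Work and variance: proof of Theorem 1(a)

We treat both level functions together. Write $G(y)=\sum_i g_iy_i$ and $q=\#\{i:g_i=\gamma_i\}$. Thus $q=d$ for $H$, and $q=\kappa$ for $\widehat H$.

For a single chain started at $x$, let $\tau_m$ be the entrance time of $B_m$, and put $a_m=\mathbb P_x(\tau_m<T)$. Steps are bounded and $t_m=m\log r+O(1)$, so
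$$e^{G(Q_{\tau_m})}\asymp r^m,\qquad |Q_{\tau_m}|\asymp m\qquad(1\le m<L).\tag{3}$$

As in [3], imagine that dead particles also split, into dead children. There are then $r^L$ lines of descent, each a copy of the chain stopped at $T\wedge\tau_L$. So the mean number of actual particles of generation $m$ is $r^ma_m$. In particular, $\mathbb ER_n=p$.

### Work

Under $\pi$, the coordinates are distributed as $\lfloor\xi_i/\gamma_i\rfloor$, where the $\xi_i$ are independent standard exponentials. Up to a bounded error, $G$ is therefore the sum of a Gamma$(q,1)$ variable and the independent variable
$$Y=\sum_{i:\,g_i<\gamma_i}(g_i/\gamma_i)\,\xi_i .$$
We have $Y\ge0$ and $\mathbb Ee^Y<\infty$. Conditioning on $Y$ gives
$$\pi(G\ge t)\asymp(1+t)^{q-1}e^{-t}\qquad(t\ge0).\tag{4}$$
By Lemma 3,
$$r^ma_m\asymp m^{q-1}\qquad(1\le m<L).\tag{5}$$

By (3) and Lemma 4, a particle of generation $m$ takes $O(m+1)$ steps on average. Since also $a_L\le a_{L-1}$, we get
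$$W_n\le C\sum_{m=1}^Lm^q=O(n^{q+1}).$$

Conversely, generation $m$ contains on average $r^m(a_m-a_{m+1})$ particles that die. By (3), each of them takes at least $cm$ steps. Summation by parts and (5) give
$$CW_n\ge\sum_{m=1}^{L-1}mr^m(a_m-a_{m+1})\ge\frac12\sum_{m=1}^{L-1}mr^ma_m-Lr^{L-1}a_{L-1}\ge cL^{q+1}-CL^q .$$
Hence $W_n\asymp n^{q+1}$.

### Variance

Let $X_m=p_n(Q_{\tau_m})\mathbf 1\{\tau_m<T\}$. By the strong Markov property, $\mathbb EX_m=p$.

A fraction $(r-1)r^{-m}$ of the ordered pairs of lines separate at the $m$-th split. Given their common part, two such lines succeed independently, each with probability $X_m$. The remaining fraction $r^{-L}$ are pairs of identical lines. Combining these with the pairs for $m=L$ gives the usual expansion [2, 3]:
$$\mathbb ER_n^2=r^{1-L}p+(r-1)\sum_{m=1}^{L-1}r^{-m}\,\mathbb EX_m^2 .\tag{6}$$

Suppose that
$$p_n(y)\le Cp\,e^{G(y)}\qquad\text{for all }y.\tag{7}$$
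Then $X_m\le Cpr^m$ by (3), so
$$r^{-m}\,\mathbb EX_m^2\le Cp\,\mathbb EX_m=Cp^2 .$$
Taking $y=ne_{i_*}$ in (7) gives $1\le Cpr^L$, so the first term of (6) is also at most $Cp^2$. Thus (7) implies $\mathrm{cv}_n^2=O(L)=O(n)$.

For $G=H$, inequality (7) is Lemma 3 with $S=\{V\ge n\}$. This proves Theorem 1(a). ∎

## 4. Repaired levels and sharpness

### Proof of Theorem 2

By Section 3, it suffices to prove (7) for $G=\widehat H$. Put $p_s\equiv1$ for $s\le0$.

Translation by $je_{i_*}$ shows that $\pi(V\ge n)\ge e^{-\gamma j}\pi(V\ge n-j)$. So Lemma 3 gives
$$p_{n-j}(y)\le Cp\,e^{H(y)+\gamma j}\qquad(j\ge0).\tag{8}$$

Let $\omega_j=\max\{p_n(z):0<|z|\le j\}$, with $\omega_0=0$. For states $y\ne0$ and $z$ with $|z|\le j$, we have
$$p_n(y+z)\le p_{n-j}(y)+\omega_j .\tag{9}$$
To see this, use the coupling of Lemma 4. If the upper chain overflows before the lower one empties, then the lower chain reaches $\{V\ge n-j\}$. Otherwise, when the lower chain empties, the upper chain has at most $j$ customers. Its remaining chance of overflow is then at most $\omega_j$.

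Taking $y$ to be a unit vector in (8) and (9) gives $\omega_j\le Cp\,e^{\gamma j}+\omega_{j-1}$. Summing the geometric series gives $\omega_j\le Cp\,e^{\gamma j}$.

Now write a nonzero state as $y+z$, where $y$ is supported on $\{i:\gamma_i\le\gamma\}$ and $z$ on the other stations. Then
$$p_n(y+z)\le Cp\,e^{H(y)+\gamma|z|}=Cp\,e^{\widehat H(y+z)} .$$
This follows from (8) and (9) if $y\ne0$, and from the bound on $\omega_{|z|}$ if $y=0$. Lemma 3 covers the state $0$. ∎

### Proof of Theorem 1(b)

Let $G=H$ and $\kappa=1$, so that $\gamma_i>\gamma$ for all $i\ne i_*$. Fix $1\le m<L$. Lemma 3 and the inequality just proved give
$$\mathbb E[X_m;\,Q_{\tau_m}=y]\le u_{\{y\}}(x)\,p_n(y)\le Cp\,\exp\Big(-\sum_{i\ne i_*}(\gamma_i-\gamma)y_i\Big).$$

By (3), each choice of $(y_i)_{i\ne i_*}$ allows at most $C$ entrance points $y$. So some set $F$ of at most $C$ entrance points satisfies $\mathbb E[X_m;Q_{\tau_m}\in F]\ge p/2$.

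By (3) and Lemma 3, $u_F(x)\le Cr^{-m}$. The Cauchy–Schwarz inequality then gives $\mathbb EX_m^2\ge cp^2r^m$. By (6), $1+\mathrm{cv}_n^2\ge cn$, and part (a) completes the proof. ∎

## Appendix. Proof of Theorem 1(c)

No upper bound above depends on this appendix. It uses three classical devices: Doob's $h$-transform, reversal at last exit times, and the binomial argument behind the zero–two law.

The reversed kernel $\widetilde K(y,z)=\pi(z)K(z,y)/\pi(y)$ is again that of an open stable Jackson network. Indeed, substitution gives the parameters
$$\tilde\lambda_i=\phi_iP_{i0},\qquad\tilde\mu_i=\mu_i,\qquad\widetilde P_{ij}=\phi_jP_{ji}/\phi_i,\qquad\widetilde P_{i0}=\lambda_i/\phi_i .$$

**Lemma 5.** Suppose that $h\ge0$, $h(0)=0$, $Kh(0)=1$, and $Kh=h$ off $0$. Then, for some $\delta>0$, infinitely many states $y$ satisfy $\pi(y)h(y)\ge\delta$.

*Proof.* The walks described at the start of Section 2 show that $h>0$ off $0$. They also show that $h(z)\ge c\,h(y)$ for nonzero $y,z$ with $|y-z|\le2$.

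Let $Z$ be the chain started at $0$ whose first step has law $K(0,z)h(z)$ and whose later steps have law $K(y,z)h(z)/h(y)$. A path $0,y_1,\dots,y_k$ with all $y_j\ne0$ has probability
$$\frac{\pi(y_k)h(y_k)}{\pi(0)}\,\widetilde K(y_k,y_{k-1})\cdots\widetilde K(y_1,0).$$
This has two consequences.

- **(i)** The mean number of visits of $Z$ to $y\ne0$ is $\pi(y)h(y)/\pi(0)$. In particular, $Z$ is transient.
- **(ii)** Condition on the last visit of $Z$ to a given set occurring at $y\ne0$, and on the path after that visit. The earlier path, read backwards, is then the reversed network run from $y$ until $T$.

*Step 1: with positive probability, some coordinate of $Z$ tends to infinity.*

For a path, let $N$ be the largest number of disjoint time intervals in each of which every station is empty at some time. We first show that there is a constant $J$ such that the reversed network, run from any $y\ne0$ until $T$, satisfies
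$$\widetilde{\mathbb P}_y(N\le J)\ge c.\tag{10}$$

Put $f(y)=\widetilde{\mathbb E}_yT$ for $y\ne0$, and $f(0)=0$. By the coupling, $f$ is nondecreasing. Since $f=1+\widetilde Kf$ off $0$, some possible step from $y$ lowers $f$ by at least $1$. That step must serve a nonempty station $j$. By monotonicity, $f(y)-f(y-e_j)\ge1$.

Couple the chains from $y$ and $y-e_j$, with emptying times $T\ge T'$; here $T'=0$ if $y=e_j$. As in Lemma 4,
$$1\le\widetilde{\mathbb E}(T-T')\le C\,\widetilde{\mathbb P}(T>T').$$
Let $\sigma$ be the number of services received by the extra customer. That customer follows the routing matrix $\widetilde P$, so $\widetilde{\mathbb E}\sigma\le C$.

On $\{T>T'\}$, the extra customer is present throughout $[0,T']$. It must therefore move during every subinterval of $[0,T']$ in which each station of the upper chain is empty at some time. Hence $N\le\sigma+T-T'$ on this event. Markov's inequality now gives (10) for large $J$.

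Apply (ii) and (10) to the last visit of $Z$ to $\{|y|\le\ell\}$, and let $\ell\to\infty$. With probability at least $c$, the whole path of $Z$ has $N\le J$. So, with positive probability, some fixed station $i$ is empty only finitely often.

From any state with $y_i\le M<|y|$, the chain $Z$ empties station $i$ within $M$ steps with probability at least $c^M$. By transience and the conditional Borel–Cantelli lemma, the $i$-th coordinate tends to infinity almost surely on the event that station $i$ is empty only finitely often. So the event $A$ that this coordinate tends to infinity has positive probability.

*Step 2: on $A$, the last-exit distributions are translates of one another.*

For $M\ge1$ and states $w$ with $w_i=0$, let
$$\nu_M(w)=\mathbb P\big(A,\text{ and the last visit of }Z\text{ to }\{y_i=M\}\text{ is at }w+Me_i\big).$$
Each $\nu_M$ has total mass $\mathbb P(A)$.

Let $\Gamma(w,w')$ be the probability that the reversed network, started at $w+(M+1)e_i$, first enters $\{y_i=M\}$ at $w'+Me_i$. This stochastic matrix does not depend on $M$, because station $i$ stays nonempty during the passage. By (ii), $\nu_M=\nu_{M+1}\Gamma$.

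Let $\Omega$ be the set of $w$ for which the column $\Gamma(\cdot,w)$ is nonzero. It supports every $\nu_M$ and every row of $\Gamma$. We claim that $\Gamma(w,w)\ge c$ for $w\in\Omega$. A passage ending at $w+Me_i$ finishes with a service at $i$, and there are two cases.

- If that service is a departure, the same single step leads from $w+(M+1)e_i$ to $w+Me_i$.
- If it is a move to $j\ne i$, then $w_j\ge1$. From $w+(M+1)e_i$, first walk one customer from $j$ out of the network, and then make that move.

This proves the claim. So, on $\Omega$, we can write $\Gamma=c\,\mathrm{Id}+(1-c)\Gamma'$ with $\Gamma'$ stochastic and $0<c<1$. Expanding powers binomially gives, for every $k$,
$$\|\nu_M-\nu_{M+1}\|_1=\|\nu_{M+k+1}(\Gamma^{k+1}-\Gamma^k)\|_1\le\|\mathrm{Bin}(k+1,1-c)-\mathrm{Bin}(k,1-c)\|_1 .$$
The right side tends to $0$ as $k\to\infty$. Hence all the $\nu_M$ are equal.

Choose $w$ with $\nu_1(w)>0$. By (i), every $y=w+Me_i$ with $M\ge1$ satisfies $\pi(y)h(y)\ge\pi(0)\nu_1(w)$. ∎

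**Lemma 6.** There is a constant $\Delta>H(x)$ with the following property. For every $y\ne0$, with probability at least $c\,\pi(y)$, the chain started at $x$ visits $y$ before time $T$ and before entering $D_y=\{H\ge H(y)+\Delta\}$.

*Proof.* Let $K_0$ be $K$ restricted to the nonzero states, and let $U=\sum_{k\ge0}K_0^k$.

First, $U$ is bounded on $L^2(\pi)$. Define $U_F$ in the same way for a finite set $F\not\ni0$. For $\varphi\ge0$ in $L^2(\pi)$, put $f=U_F\varphi$, extended by zero. Then (2) gives $c\|f\|^2\le\mathcal E(f)=\langle f,\varphi\rangle$, so $\|f\|\le C\|\varphi\|$. Now let $F$ increase to the set of all nonzero states.

Next, $U^{d+2}=\sum_k\binom{k+d+1}{d+1}K_0^k$, and $K_0^k(z,y)=0$ for $k<|z-y|/2$. Hence
$$|z-y|^{d+1}U(z,y)\le C\,U^{d+2}(z,y)\le C\sqrt{\pi(y)/\pi(z)} .$$

By Lemma 3, the probability of visiting $D_y$ and then $y$, all before $T$, is at most
$$\sum_{z\in D_y}u_{\{z\}}(x)\,U(z,y)\le C\sum_{z\in D_y}\frac{\sqrt{\pi(z)\pi(y)}}{|z-y|^{d+1}}\le Ce^{-\Delta/2}\pi(y).$$
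Subtract this from $u_{\{y\}}(x)\ge c\,\pi(y)$, and take $\Delta$ large. ∎

*Proof of Theorem 1(c).* Suppose that $\mathrm{cv}_n^2$ is bounded along a subsequence. By Lemma 3, $p_n(y)/p_n(0)\le Ce^{H(y)}$. So along a further subsequence, $p_n(y)/p_n(0)$ converges to some $h(y)$ for every $y\ne0$. With $h(0)=0$, this function satisfies the hypotheses of Lemma 5.

Fix $y$ with $\pi(y)h(y)\ge\delta$. For large $n$, there is a level $1\le m<L$ with
$$H(y)+\Delta\le t_m<H(y)+\Delta+\log r .$$
Then $B_m\subseteq D_y$ and $r^{-m}\ge c\,\pi(y)$. Lemma 6, the strong Markov property and Jensen's inequality give $\mathbb EX_m^2\ge c\,\pi(y)p_n(y)^2$. Since $p\asymp p_n(0)$,
$$\frac{r^{-m}\,\mathbb EX_m^2}{p^2}\ge c\Big(\pi(y)\frac{p_n(y)}{p_n(0)}\Big)^2\ge\frac{c\,\delta^2}{2}$$
for all large $n$ in the subsequence. Here $c$ does not depend on $y$.

By Lemma 5, we can choose arbitrarily many such states whose $H$-values differ pairwise by more than $\log r$. They give distinct terms of (6). So $\mathbb ER_n^2/p^2$ is unbounded along the subsequence, a contradiction. ∎

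Parts (a) and (c) give $\mathrm{Cost}_n=O(n^{d+2})$ and $\mathrm{Cost}_n/n^{d+1}\to\infty$. Therefore (1) holds exactly when $\beta+\beta_V>d$.
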